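\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypo}{Hypothesis}
\renewcommand{\thehypo}{L.\arabic{hypo}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Almost global existence is not global: blow up of small
solutions of some Hamiltonian PDEs on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
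We show that almost global existence for small and smooth solutions of
nonresonant semilinear Hamiltonian PDEs cannot be improved to global
existence. We give an explicit, local, real entire nonlinearity for
which a system of five Schr\"odinger equations, with almost any spectral
multipliers, has solutions that start arbitrarily close to zero in
$C^\infty$ and become arbitrarily large in $L^\infty$. This holds on
every closed manifold of dimension at least two, and the restriction on
the dimension is sharp. After a smooth modification of the nonlinearity
outside an arbitrarily large ball, the solutions blow up in finite time.
We also obtain blow up for a single equation. The proof combines a
mechanism of Fayad with a concentration argument and an infinite
dimensional averaging lemma.
\end{abstract}
\tableofcontents

\section{Introduction}
Consider a semilinear Hamiltonian PDE on a compact manifold, and an
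initial datum of size $\epsilon\ll1$ in $H^s$. If the linear frequencies
are nonresonant, one can often show that the solution lives for a time
$\epsilon^{-r}$, where $r$ is as large as desired when $s$ is large.
This is called almost global existence. We ask whether the word
``almost'' is needed: can such a solution eventually become large, or
cease to exist?

The positive theory began in dimension one \cite{Bam,BG} and was
extended to Zoll manifolds \cite{BDGS} and flat tori \cite{BFM}.
Bambusi, Feola, Langella and Monzani \cite{BFLM} treated manifolds with
globally integrable geodesic flow, including rotation invariant
surfaces. Bambusi, Bernier, Gr\'ebert and Imekraz \cite{BBGI} then proved
almost global existence on every closed manifold. These theorems allow
arbitrary smooth nonlinearities and give no information on later times.
When the frequencies are positive and the energy controls the $L^\infty$
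norm, small solutions are global by conservation of energy. For
Schr\"odinger equations this argument works in dimension one only.

We prove that in all other dimensions global existence fails, whatever
the manifold. The main example is the system for
$u=(q,b_1,b_2,\eta,w)\in\C^5$ with nonlinear energy density
\begin{equation}\label{Fstar}
F_*(u)=|q|^2\big(|b_1|^2-|b_2|^2\big)+2|\eta|^6\,\Im e^{\bar b_1b_2+w}.
\end{equation}
For almost all spectral multipliers it has solutions which are initially
as small as we wish in $C^\infty$, stay small in the energy space, and
become as large as we wish in $L^\infty$. A change of $F_*$ at large
values of $u$ turns this growth into blow up. We also prove blow up for
one scalar equation. On an arbitrary manifold we use a nonlinearity
depending also on $\|u\|_{L^2}$, as allowed in \cite{BFLM}. On rotation
invariant surfaces we use a local one.

A neighbouring subject is the growth of Sobolev norms. For the cubic NLS
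on $\T^2$, arbitrarily large growth from small data was proved in
\cite{CKSTT}, and Chen \cite{Chen} has recently constructed small
solutions whose $H^s$ norm tends to infinity. That equation is
completely resonant and globally well posed. Large growth in the
presence of a convolution potential is proved in \cite{Gua}, and
transfers of energy along a single resonance in \cite{Giu}. Yu and Li
\cite{YL} constructed nonlocal equations on the circle showing that
certain subexponential stability times are sharp; their solutions are
global. We know of no earlier example in which arbitrarily small smooth
solutions of a semilinear Hamiltonian PDE with positive, nonresonant
frequencies become large in $L^\infty$.

In finite dimension, unstable nonresonant elliptic equilibria were
constructed by Douady \cite{Dou} in the smooth case and by Fayad
\cite{Fay} in the analytic case. There the frequencies must have both
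signs.

\medskip
\noindent{\bf Scheme of the proof.}
The starting point is the mechanism of \cite{Fay}. One conserved action
shifts the frequencies to an exact resonance of high order. A second one
serves as an arbitrarily small coupling constant. The resonant
Hamiltonian then produces a drift along a line in action space. In
\eqref{Fstar} these two actions are $\|q\|_{L^2}^2$ and
$\|\eta\|_{L^2}^2$. Three problems have to be solved to use this
mechanism in a local PDE with positive frequencies.

First, the drift cannot increase the energy. We use a \emph{single}
resonance which involves very many modes of $w$ at once. Its integer
coefficients prescribe how a small amount of energy is shared among these
modes, and we choose the distribution that is extremal for the Sobolev
inequality. The linear flow then aligns the phases at one point.

Second, each parameter is now a field with infinitely many normal modes.
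If their frequencies moved during the drift they would cross infinitely
many resonances. The quartic part of \eqref{Fstar} is chosen so that the
whole linearized spectrum is \emph{constant} while mass passes from $b_1$
to $b_2$ (Lemma \ref{red}).

Third, if $\eta$ has size $\delta$, the drift takes a time $\delta^{-6}$,
whereas the normal modes of $\eta$ are perturbed at order $\delta^4$. So
first order averaging is not sufficient. We construct approximate
solutions of arbitrary order and use the Hamiltonian structure to bound
the linearized flow by a fixed power of $\delta^{-1}$ (Lemma \ref{lin}).

Finally, to pass from large amplitude to blow up, we prescribe an
external force and realize it as the gradient of a potential along the
orbit. The idea of recovering the potential from the solution is taken
from Tao \cite{Tao}, who used it for large data.

We point out the limits of these results. The nonlinearities are
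designed for the purpose, and polynomial or generic ones are not
covered. The real Klein--Gordon equation is not covered either. The
modification producing blow up depends on the manifold and on the linear
operator, and may grow very fast at infinity. We give no upper bound on
the times involved.

\section{Statement of the abstract theorems}
Let $M$ be a closed connected Riemannian manifold of dimension $d$, with
the measure normalized so that $\int_M1=1$. We write $\|\cdot\|_s$ for
the norm of $H^s(M)$, and $a\sim b$ when $a/b$ is bounded above and below
by positive constants.

\subsection{Assumptions on the linear system}
Fix an orthonormal basis $(e_j)_{j\ge0}$ of $L^2(M;\C)$ with
$-\Delta e_j=\lambda_je_j$, $0=\lambda_0<\lambda_1\le\dots$ and $e_0=1$.
We assume that it is closed under conjugation, $\bar e_j=e_{j^*}$; for
instance, it may be real. Given two real sequences, define
\[
He_j=\omega_je_j,\qquad H'e_j=\kappa_je_j .
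\]

\begin{hypo}[Asymptotics]\label{L1}
There is $\beta>0$ such that
$\omega_j\sim\kappa_j\sim(1+\lambda_j)^{\beta/2}$. Moreover
$\sum_j|\omega_j-\omega_{j^*}|\,\|e_j\|_{L^\infty}^2<\infty$.
\end{hypo}

\begin{hypo}[Non-resonance]\label{L2}
For every $r$ there are $c,\tau>0$ such that, for all $n$ and all integer
vectors $(l,l')\ne0$ with at most $r$ nonzero entries,
\[
\Big|\sum_{j\le n}(l_j\omega_j+l'_j\kappa_j)\Big|\ge c\,(n+|l|+|l'|)^{-\tau}.
\]
\end{hypo}

\subsection{The nonlinearity and statements}
Let $\mathbf H=\operatorname{diag}(H',H',H',H',H)$. For
$F\in C^\infty(M\times\C^5;\R)$ consider
\begin{equation}\label{sys}
i\dot u=\mathbf Hu+\partial_{\bar u}F(x,u),\qquad u=(q,b_1,b_2,\eta,w).
\end{equation}
The Cauchy problem is locally well posed in $H^s$ for $s>d/2$, and a
solution with smooth datum stays smooth as long as it is bounded in
$L^\infty$. We say that it \emph{blows up} if it is unbounded in
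$L^\infty$ on a finite time interval $[0,T^*)$.

\begin{theorem}\label{main}
Assume \ref{L1} and \ref{L2}, and let $F=F_*$ be given by \eqref{Fstar}.
There are smooth solutions $u_n$ of \eqref{sys} on intervals $[0,T_n]$
such that, as $n\to\infty$,
\[
u_n(0)\to0\ \text{ in }C^\infty,\qquad
\sup_{0\le t\le T_n}\|u_n(t)\|_{\beta/2}\to0,
\]
and $\|u_n(T_n)\|_s\to\infty$ for every $s>\beta/2$. If $d\ge\beta$, then
also
\[
\|u_n(T_n)\|_{L^\infty}\to\infty .
\]
\end{theorem}

\begin{theorem}\label{blow}
Assume \ref{L1}, \ref{L2} and $d\ge\beta$. For every $R>0$ there exist
$F\in C^\infty(M\times\C^5;\R)$, equal to $F_*$ for $|u|\le R$, and a
sequence of data tending to zero in $C^\infty$ whose solutions of
\eqref{sys} blow up.
\end{theorem}

For a single equation we use the class of nonlinearities of
\cite[Hypothesis P]{BFLM}:
\begin{equation}\label{scal}
i\dot u=Hu+\nabla_{\bar u}P(u),\qquad
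P(u)=\int_MF\big(N(u),x,u(x)\big),\qquad N(u)=\|u\|_0^2 .
\end{equation}

\begin{theorem}\label{scalar}
Assume \ref{L1}, \ref{L2} and $d\ge\beta$. There exist
$F\in C^\infty(\R\times M\times\C;\R)$, vanishing to infinite order at
$N=0$, and a sequence of data tending to zero in $C^\infty$ whose
solutions of \eqref{scal} blow up.
\end{theorem}

\subsection{Remarks on the abstract theorems}
\begin{itemize}
\item (Dimension) The condition $d\ge\beta$ is necessary. If $d<\beta$,
then $H^{\beta/2}\subset L^\infty$. For any smooth nonlinear energy with
a zero of order three, the Hamiltonian is then comparable to
$\|u\|_{\beta/2}^2$ near zero, so all small solutions are global.
\item (Domain of the nonlinearity) In \cite{BFLM} the nonlinearity is
only given near the origin. With this convention Theorem \ref{main}
already gives a finite lifespan for an analytic nonlinearity, since the
solutions leave every bounded subset of $\C^5$.
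\end{itemize}

\section{Applications}\label{appl}
Fix $p\ge3$. Let $\mathcal V$ be the set of real sequences with
$|V_j|\le\frac12(1+j)^{-p}$, endowed with the product of the normalized
Lebesgue measures, and put $V\sharp e_j=V_je_j$.

\subsection{Equations with spectral multipliers on any manifold}
\begin{theorem}\label{mult}
Let $\beta>0$. For almost every $(V,V')\in\mathcal V^2$ the operators
\[
H=(1-\Delta)^{\beta/2}+V\sharp,\qquad H'=(1-\Delta)^{\beta/2}+V'\sharp
\]
satisfy \ref{L1} and \ref{L2}. In particular, for Schr\"odinger equations
$(\beta=2)$, all the conclusions of Theorems \ref{main}--\ref{scalar}
hold on every closed connected manifold of dimension $d\ge2$.
\end{theorem}

These Schr\"odinger equations belong to the classes for which almost
global existence is known. For \eqref{sys} one can apply
\cite[Theorem 2.1]{BBGI}, grouping the modes according to the integer
part of $\sqrt{\lambda_j}$: its nonresonance condition follows from
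\ref{L2} and its multilinear estimates from \cite{DS}. On flat tori and
on the rotation invariant surfaces of \cite{BFLM}, equation \eqref{scal}
is of the type treated there. We do not use these facts below.

\subsection{A local equation on rotation invariant surfaces}
\begin{theorem}\label{rot}
Let $M$ be a smooth surface of revolution diffeomorphic to the sphere,
and let the $e_j$ be joint eigenfunctions of $\Delta$ and of the
rotations. For almost every $V\in\mathcal V$ there exists
$F\in C^\infty(M\times\C;\R)$, vanishing to infinite order at $u=0$, such
that
\[
i\dot u=(1-\Delta)u+V\sharp u+\partial_{\bar u}F(x,u)
\]
has solutions which blow up and whose data tend to zero in $C^\infty$.
\end{theorem}

\section{Functional setting}\label{setting}
In this section and the next one $F=F_*$. We fix a finite nonempty set of
indices $S=S^*$ such that $\prod_{j\in S}e_j\not\equiv0$, a positive odd
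integer $K$, and positive even integers $k_j=k_{j^*}$, $j\in S$. Put
\begin{equation}\label{rho}
\varpi=(\omega_j/K)_{j\in S},\qquad \theta=\varpi t\in\T^S,\qquad
\rho=\tfrac12\,k\cdot\varpi .
\end{equation}
By \ref{L2} the vector $\varpi$ is Diophantine, and the numbers
$\ell_j=\frac12(\kappa_j+\kappa_{j^*})-\kappa_0$, $j\ge1$, are nonzero.
We also fix $\sigma>0$ such that
\[
\mu:=\sqrt{\rho\sigma}<\mu_0:=\tfrac14\min_{j\ge1}|\ell_j| .
\]
Constants may depend on all these choices. They never depend on the small
parameter $\delta$ introduced next.

\subsection{Coordinates}
The function $F_*$ is invariant under phase rotations of $q$, of $\eta$,
and of the pair $(b_1,b_2)$. We may therefore work on the invariant set
\[
\|q\|_0^2=\rho,\qquad \|b_1\|_0^2+\|b_2\|_0^2=\sigma,\qquad
\|\eta\|_0=\delta .
\]
Following \cite{FGL}, we use these constraints to eliminate part of the
zero modes. Write
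\begin{equation}\label{coord}
\begin{gathered}
q=e^{-i\vartheta}\Big(\sqrt{\rho-\|y_0\|_0^2}+y_0\Big),\qquad
\eta=\delta e^{-i\vartheta'}\Big(\sqrt{1-\|y_3\|_0^2}+y_3\Big),\\
b_1=e^{-i(\kappa_0+\rho)t}B_1,\qquad b_2=e^{-i(\kappa_0-\rho)t}B_2,\\
B_m=\zeta_m\sqrt{\sigma-\|y_1\|_0^2-\|y_2\|_0^2}+y_m,\qquad
w=\sum_{j\in S}\xi_je^{-iK\theta_j}e_j+y_4 .
\end{gathered}
\end{equation}
Here $y_0,\dots,y_3$ have zero mean, $y_4$ is orthogonal to the $e_j$
with $j\in S$, and $\zeta\in\C^2$ is a unit vector. We set
$X=(\zeta,\xi)$ and $L=H'-\kappa_0$, and we denote by $\Pi$ the
projection on functions of zero mean. By \eqref{rho}, the coupling term
of $F_*$ is $|\eta|^6G$, where
\[
G=2\Im\exp\big(e^{ik\cdot\theta}\bar B_1B_2+w\big).
\]

Next define $Y=(Y_+,Y_-,Y_2,Y_3,Y_4)=\mathcal T(\zeta)y$ by
\begin{gather*}
v=\bar\zeta_1y_1-\bar\zeta_2y_2,\qquad
y_\pm=\frac{y_0\pm v}{\sqrt2},\qquad
D_\pm e_j=(1\pm2\mu/\ell_j)^{1/4}e_j,\\
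Y_\pm=D_\pm\Re y_\pm+iD_\pm^{-1}\Im y_\pm,\quad
Y_2=\zeta_2y_1+\zeta_1y_2,\quad Y_3=y_3,\quad Y_4=y_4 .
\end{gather*}
The operators $D_\pm$ are real and symmetric, and
$(y_0,y_1,y_2)\mapsto(y_+,y_-,Y_2)$ is unitary. Thus $\mathcal T(\zeta)$
is symplectic, and is an isomorphism for every $H^s$ norm. We write
$Y'=(Y_+,Y_-,Y_2,Y_4)$.

Let $\cN$ be the operator, diagonal in the basis $(e_j)$, which equals
$L$ on $Y_2$ and $Y_3$, equals $H$ on $Y_4$, and has on $Y_\pm$ the
eigenvalues
\[
\nu_j^\pm=\ell_j\sqrt{1\pm2\mu/\ell_j}+\tfrac12(\kappa_j-\kappa_{j^*}),
\qquad j\ge1 .
\]
The essential point is that $\cN$ does not depend on $X$.

\begin{lemma}\label{red}
For $\|Y\|_0$ small, a solution of \eqref{sys} of the form \eqref{coord}
satisfies
\begin{equation}\label{reduced}
\begin{aligned}
\dot X&=Q_1(X,Y')+\delta^6f_1(\theta,X,Y),\\
\dot Y'&=-i\cN Y'+Q_2(X,Y')+\delta^6f_2(\theta,X,Y),\\
\dot Y_3&=-iLY_3+\delta^4f_3(\theta,X,Y),
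\end{aligned}
\end{equation}
where the maps $Q_m,f_m$ do not depend on $\delta$, and $Q_1,Q_2$ vanish
to second order at $Y'=0$.
\end{lemma}

\begin{proof}
Suppose that $\psi=e^{-i\vartheta}(a(t)+y)$, with $a>0$ and $\int y=0$,
solves $i\dot\psi=H'\psi+\cW\psi$ with $\cW$ real. The real part of the
mean of this equation gives
$\dot\vartheta-\kappa_0=a^{-1}\Re\int\cW(a+y)$. Applying $\Pi$ we then
get
\begin{equation}\label{gauge}
i\dot y=Ly+\Pi\big[(a+y)\Pi\cW\big]-a^{-1}y\,\Re\int_My\,\Pi\cW .
\end{equation}
This applies to $q$ with $\cW=|B_1|^2-|B_2|^2$, and to $\eta/\delta$ with
$\cW=3|\eta|^4G$. The other equations are
\begin{equation}\label{Bw}
\begin{gathered}
i\dot B_m=LB_m-(-1)^m(|q|^2-\rho)B_m+|\eta|^6\partial_{\bar B_m}G,
\qquad m=1,2,\\
i\dot w=Hw+|\eta|^6\partial_{\bar w}G .
\end{gathered}
\end{equation}
The phases $\vartheta,\vartheta'$ have disappeared, and the terms
containing $G$ carry the stated powers of $\delta$. It remains to examine
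the terms without $G$.

Since $\int(|q|^2-\rho)=0$, their contribution to $\dot X$ is of second
order in $(y_0,y_1,y_2)$. Up to terms of second order,
\[
i\dot y_0=Ly_0+2\mu\Re v,\quad
i\dot y_1=Ly_1+2\mu\zeta_1\Re y_0,\quad
i\dot y_2=Ly_2-2\mu\zeta_2\Re y_0 .
\]
As $|\zeta|=1$, this gives $i\dot Y_2=LY_2$ and
$i\dot v=Lv+2\mu\Re y_0$, hence $i\dot y_\pm=Ly_\pm\pm2\mu\Re y_\pm$.
Split $L=L^s+L^a$ with $L^se_j=\ell_je_j$. The operators $L^s$ and $iL^a$
are real, so
\begin{align*}
(\partial_t+iL^a)\Re y_\pm&=L^s\Im y_\pm,\\
(\partial_t+iL^a)\Im y_\pm&=-L^sD_\pm^4\Re y_\pm .
\end{align*}
Therefore $i\dot Y_\pm=(L^sD_\pm^2+L^a)Y_\pm=\cN Y_\pm$. Finally, the
term $\partial_\zeta\mathcal T[\dot\zeta]y$ is the product of $\dot\zeta$
and a linear function of $Y'$. It is included in $Q_2$ and $f_2$.
\end{proof}

We extend $Q_m,f_m$ off the unit sphere as functions of $\zeta/|\zeta|$.
They are compositions of smooth pointwise functions, integrals over $M$,
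bounded diagonal operators, and smooth functions of finitely many
variables. Hence they are smooth in $H^s$ for $s>d/2$. At smooth $Y$
their differentials are bounded in $H^s$ for \emph{every} $s\ge0$, and
depend smoothly on the point.

\subsection{Small divisors}
\begin{lemma}\label{div}
For almost every $\mu\in(0,\mu_0)$ there are $c,\tau>0$ such that
\begin{equation}\label{mel}
|l\cdot\varpi+\nu+(\kappa_j-\kappa_0)|\ge c(1+|l|)^{-\tau}
\end{equation}
for all $l\in\Z^S$, all eigenvalues $\nu$ of $\cN$, and all $j\ge0$.
\end{lemma}

\begin{proof}
Let $i$ be the index of $\nu$. By \ref{L1} and the Weyl law, the left
side is at least $1$ unless $i,j\le C(1+|l|)^{d/\beta}$.

If $\nu=\omega_i$ with $i\notin S$, or $\nu=\kappa_i-\kappa_0$ with
$i\ge1$, multiply by $K$. We obtain an integer combination of at most
$|S|+3$ frequencies in which the coefficient of $\omega_i$, respectively
$\kappa_i$, is nonzero. Then \ref{L2} applies.

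If $\nu=\nu_i^\pm$, then $|\partial_\mu\nu|\ge1/2$. So the set of $\mu$
for which \eqref{mel} fails for some such $\nu$ has measure at most
$Cc\sum_l(1+|l|)^{2d/\beta-\tau}$. Take $\tau$ large and let $c\to0$.
\end{proof}

We call $\sigma$ \emph{admissible} if $\mu=\sqrt{\rho\sigma}<\mu_0$
satisfies \eqref{mel}.

\section{The averaging lemma}\label{aver}
\subsection{The resonant system}
\begin{lemma}\label{drift}
For every $\varsigma>0$ the system
$\dot X=(2\pi)^{-|S|}\int_{\T^S}f_1(\theta,X,0)\,d\theta$ has a solution
$X^0=(\zeta^0,\xi^0)$ on some interval $[0,t_*]$, with $|\zeta^0|=1$,
such that the $\xi^0_j$ are real and increasing, and
\[
\xi^0_j(0)=\varsigma,\qquad
\xi_j^0(t_*)^2=\varsigma^2+\frac{\sigma k_j}{2K}.
\]
\end{lemma}

\begin{proof}
Put $z=\sqrt\sigma\,\zeta$. By \eqref{Bw}, in the variables $(z,\xi)$ the
field $f_1(\theta,X,0)$ is Hamiltonian, with Hamiltonian $\int_MG$.
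Expanding the exponential, its average in $\theta$ is $2\Im\Psi$, where
\[
\Psi=\sum_{m\ge0,\ Kl=mk}c_{m,l}\,(\bar z_1z_2)^m\xi^l,\qquad
c_{m,l}=\frac1{m!\,l!}\int_M\prod_{j\in S}e_j^{l_j}.
\]
If $Kl=mk$, the integers $l_j=l_{j^*}$ are even. Hence
$\prod e_j^{l_j}=\prod|e_j|^{l_j}$ and $c_{m,l}>0$. The averaged
equations are
\[
\dot z_1=-\partial_{\bar z_1}\Psi,\qquad
\dot z_2=\partial_{\bar z_2}\bar\Psi,\qquad
\dot\xi_j=\partial_{\bar\xi_j}\bar\Psi .
\]
They leave the real subspace invariant. Where all variables are positive
they read
\[
-z_1\dot z_1=z_2\dot z_2=\Theta,\qquad
\xi_j\dot\xi_j=\frac{k_j}K\Theta,\qquad
\Theta=\sum m\,c_{m,l}(z_1z_2)^m\xi^l,
\]
and $\Theta>0$ because of the term $(m,l)=(K,k)$. Start from
$z_1^2=3\sigma/4$, $z_2^2=\sigma/4$ and $\xi_j=\varsigma$. As long as
$z_2^2\le3\sigma/4$, the rate $\Theta$ is bounded below. Hence $z_2^2$
reaches $3\sigma/4$ at a finite time $t_*$.
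\end{proof}

The rest of this section proves that the PDE follows this orbit.

\begin{proposition}\label{follow}
Let $\sigma$ be admissible, $\varsigma>0$ and $s>d/2$. For $\delta$ small
there is a smooth solution of \eqref{sys} on $I=[0,t_*\delta^{-6}]$, of
the form \eqref{coord}, such that
\[
\sup_{t\in I}\big(|X(t)-X^0(\delta^6t)|+\|Y(t)\|_s\big)\le C\delta^4 .
\]
\end{proposition}

\subsection{Approximate solutions}
Abbreviate \eqref{reduced} as $\dot X=\mathcal F$,
$\dot Y=-i\cN Y+\mathcal G$. Given an integer $R\ge6$, we look for
$\Xi=\sum_{n=4}^R\delta^n\Xi_n(\theta,X)$ such that
\begin{equation}\label{inv}
(\varpi\cdot\partial_\theta+i\cN)\Xi
=\mathcal G(\theta,X,\Xi)-\partial_X\Xi\,\mathcal F(\theta,X,\Xi)
+O(\delta^{R+1})
\end{equation}
in every $H^s$, for $X$ in a compact neighbourhood of the orbit $X^0$. By
Lemma \ref{red}, the coefficient of $\delta^n$ on the right involves only
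the $\Xi_m$ with $m<n$. By \eqref{mel} with $j=0$, the operator on the
left is invertible on functions smooth in $(\theta,X,x)$. So the $\Xi_n$
are determined recursively and are smooth. The $Y'$ components of $\Xi_4$
and $\Xi_5$ vanish.

Let $X_\delta$ solve
\[
\dot X_\delta=\mathcal F\big(\theta,X_\delta,\Xi(\theta,X_\delta)\big)
=\delta^6f_1(\theta,X_\delta,0)+O(\delta^{10}),\qquad X_\delta(0)=X^0(0),
\]
and put $Y_\delta=\Xi(\theta,X_\delta)$. This is an ordinary differential
equation and $\varpi$ is Diophantine. One integration by parts and
Gronwall's lemma therefore show that $X_\delta$ exists on $I$, and that
for every $s$
\begin{equation}\label{sizes}
|X_\delta(t)-X^0(\delta^6t)|+\|Y_\delta(t)\|_s\le C\delta^4,\qquad
\|Y'_\delta(t)\|_s\le C\delta^6 .
\end{equation}
By \eqref{inv}, $(X_\delta,Y_\delta)$ solves \eqref{reduced} with an
error $O(\delta^{R+1})$ in every $H^s$.

\subsection{The linearized flow}
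\begin{lemma}\label{lin}
Let $\mathcal U(t,t')$ be the propagator of \eqref{reduced} linearized
along $(X_\delta,Y_\delta)$. For every integer $n\ge0$ there is $p_n$,
independent of $R$, such that for $\delta$ small and $t,t'\in I$
\[
\|\mathcal U(t,t')\|_{H^{n\beta}\to H^{n\beta}}\le C\delta^{-p_n}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: structure.} Let $(\hat X,\hat Y)$ be a smooth solution of
the linearized system. Put $Z'=\hat Y'$, $Z_3=\delta\hat Y_3$ and
$\hat y=\mathcal T(\zeta_\delta)^{-1}Z$. We denote by $O(\delta^6)$ any
linear term in $(\hat X,Z)$ whose operator norm in $L^2$ has that size.

By \eqref{sizes}, the differentials of $Q_1,Q_2$ are $O(\delta^6)$. So are
the derivatives of $\delta^6f_1,\delta^6f_2$ with respect to $X,Y'$. The
remaining terms have size $\delta^4$ or $\delta^5$, and may be evaluated
at $Y=0$ with an error $O(\delta^8)$. From \eqref{gauge} we obtain
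\[
i\dot Z_3=LZ_3+\Pi\big[3\delta^4(\Pi G)Z_3+12\delta^4G\Re Z_3
+3\delta^5dG[\hat y]+3\delta^5\partial_XG[\hat X]\big]+O(\delta^6).
\]
Here $G$ is evaluated at $y=0$, and $dG[\hat y]$ is its pointwise
differential in $(B_1,B_2,w)$, applied to $(\hat y_1,\hat y_2,\hat y_4)$.
The variation of $|\eta|^6$ in \eqref{Bw} is $6\delta^5\Re Z_3$. Since
$\mathcal T$ is symplectic, it follows that
\begin{equation}\label{ham}
\begin{aligned}
\tfrac d{dt}\hat X&=\delta^5A_1Z_3+O(\delta^6),\\
\dot Z&=-i\cN Z-i\nabla_{\bar Z}\cQ+\delta^5A_2\hat X+O(\delta^6).
\end{aligned}
\end{equation}
Here $A_1,A_2$ are bounded, real linear and smooth in $(\theta,X)$, the
range of $A_2$ lies in the component $Z_3$, and
\[
\cQ=\delta^4\int_M\big(3(\Pi G)|Z_3|^2+12G(\Re Z_3)^2\big)
+6\delta^5\int_M\Re Z_3\,dG[\hat y].
\]

\textbf{Step 2: the $L^2$ bound.} Let $\cE=|\hat X|^2+\|Z\|_0^2$. The
real quadratic form $\cQ$ is the sum of a Hermitian form and of the real
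part of a complex bilinear form in $(Z,Z_3)$. The Hermitian form does not
contribute to $\dot\cE$. Hence \eqref{ham} gives
\[
\dot\cE=\delta^4\Re\cB(\theta,X_\delta)\big[(\hat X,Z),Z_3\big]
+O(\delta^6\cE).
\]
Here $\hat X$ is regarded as a real vector, and $\cB$ is a complex
bilinear form which is bounded in $L^2$ and smooth in $(\theta,X)$,
uniformly in $\delta$.

Choose $\phi\in L^1(\R)$ with $\int\phi(t)e^{itx}dt=1/(ix)$ for
$|x|\ge1$. It exists because $1/(ix)$ has an extension belonging to
$H^1(\R)$. Let $\epsilon_l$ be the right side of \eqref{mel}, write
$\cB=\sum_l\cB_l(X)e^{il\cdot\theta}$, and set
\[
\tilde\cB\big[(\hat X,Z),Z_3\big]=\sum_l\int_\R\phi(\epsilon_lt)\,
e^{il\cdot(\theta+t\varpi)}\,
\cB_l\big[(\hat X,e^{-it\cN}Z),e^{-itL}Z_3\big]\,dt .
\]
Its norm is at most $\|\phi\|_{L^1}\sum_l\epsilon_l^{-1}\|\cB_l\|\le C$,
and the same holds for its derivatives in $(\theta,X)$.

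The frequencies occurring in the integrand are
$x=l\cdot\varpi-\nu-(\kappa_j-\kappa_0)$, where $j\ge1$ and $\nu$ is zero
or an eigenvalue of $\cN$. They satisfy $|x|\ge\epsilon_l$ by
\eqref{mel}; when $\nu=0$, use that $\kappa_j-\kappa_0$ is itself an
eigenvalue of $\cN$. Thus each coefficient of $\cB$ has been divided by
$ix$. In other words, the derivative of $\tilde\cB$ along
$\dot\theta=\varpi$, $\dot Z=-i\cN Z$ equals $\cB$.

The other terms in \eqref{ham} have size at most $\delta^4$, and
$\dot X_\delta=O(\delta^6)$. Consequently
\[
\frac d{dt}\big(\cE-\delta^4\Re\tilde\cB\big)=O(\delta^6\cE).
\]
By Gronwall's lemma $\cE(t)\le C\cE(t')$ on $I$. Returning to $\hat Y$,
we obtain the claim for $n=0$, with $p_0=1$.

\textbf{Step 3: higher norms.} Write the linearized system as
$\dot{\mathbf e}=(-i\cN+\mathcal A(t))\mathbf e$, with $\cN$ extended by
zero on $\hat X$. The operators $\mathcal A$ and $\dot{\mathcal A}$ are
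uniformly bounded in each $H^s$, $s\ge0$. By \ref{L1},
\[
\|\mathbf e\|_{(n+1)\beta}\sim
\|\dot{\mathbf e}\|_{n\beta}+\|\mathbf e\|_{n\beta}.
\]
Now $\dot{\mathbf e}$ solves the same system with source
$\dot{\mathcal A}\mathbf e$. By Duhamel's formula, the claim for $n$
implies the claim for $n+1$ with $p_{n+1}=2p_n+6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{follow}]
We may assume $s=n\beta$. Take $R=2p_n+14$. Consider the smooth solution
of \eqref{sys} whose datum is given by \eqref{coord} with
$(X,Y)=(X_\delta,Y_\delta)(0)$ and $\vartheta=\vartheta'=0$. Let
$\mathbf e=(X,Y)-(X_\delta,Y_\delta)$. As long as $\|\mathbf e\|_s$ is
small, Lemmas \ref{red} and \ref{lin} give
\[
\|\mathbf e(t)\|_s\le C\delta^{-p_n-6}
\Big(\delta^{R+1}+\sup_{t'\le t}\|\mathbf e(t')\|_s^2\Big).
\]
By continuity, $\|\mathbf e\|_s\le2C\delta^{p_n+9}$. So the solution
stays in the domain of the coordinates and exists on all of $I$. We
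conclude by \eqref{sizes}.
\end{proof}

\section{From averaging to blow up}
\subsection{Concentration and proof of Theorem \ref{main}}
\begin{lemma}\label{conc}
For all $n,J\ge1$ there exist a point $x_0\in M$, a finite nonempty set
$S=S^*$ on which $\lambda_j\ge J$ and $e_j(x_0)\ne0$, and numbers
$a_j=a_{j^*}>0$ such that
\[
\sum_{j\in S}\omega_ja_j^2=n^{-4},\qquad\text{and, if }d\ge\beta,\qquad
\sum_{j\in S}a_j|e_j(x_0)|\ge4n .
\]
\end{lemma}

\begin{proof}
Let $\tilde\omega_j=\frac12(\omega_j+\omega_{j^*})$. For $J'$ large put
$\Gamma(x)=\sum_{J\le\lambda_j\le J'}|e_j(x)|^2/\tilde\omega_j$, and let
$x_0$ be a maximum point of $\Gamma$. Let $S$ consist of the indices in
this sum with $e_j(x_0)\ne0$, and define
\begin{equation}\label{aj}
a_j=n^{-2}\,\Gamma(x_0)^{-1/2}\,|e_j(x_0)|/\tilde\omega_j .
\end{equation}
The first sum equals $n^{-4}$ and the second equals
$n^{-2}\Gamma(x_0)^{1/2}$. By the Weyl law
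$\tilde\omega_j\sim(1+j)^{\beta/d}$. If $d\ge\beta$, it follows that
$\Gamma(x_0)\ge\int_M\Gamma=\sum1/\tilde\omega_j\to\infty$ as
$J'\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be large and apply Lemma \ref{conc} with $J=e^n$. Choose $K$ odd
and $k_j=k_{j^*}$ even such that
\[
2n^2a_j^2\le k_j/K\le4n^2a_j^2 .
\]
By \eqref{rho}, $n^{-2}\le\rho\le2n^{-2}$. By Lemma \ref{div} we can
choose an admissible $\sigma\in[n^{-2},2n^{-2}]$. Apply Proposition
\ref{follow} with $s=n$, taking first $\varsigma$ and then $\delta$
small. The resulting solution $u_n$ satisfies $\|u_n(0)\|_n\le C/n$, with
$C$ independent of $n$. Since
$\sum\omega_j(\xi_j^0)^2\le\varsigma^2\sum_{j\in S}\omega_j+\rho\sigma$,
we also get $\|u_n(t)\|_{\beta/2}\le C/n$ on $I$.

By Lemma \ref{drift}, $\xi^0_j(t_*)>a_j$. Hence
$\xi_j^0(\delta^6t)>a_j$ for all $j\in S$ on a subinterval of $I$ whose
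length tends to infinity as $\delta\to0$. The $\omega_j$, $j\in S$, are
rationally independent. By Kronecker's theorem, every sufficiently long
interval contains a time $T_n$ with
\[
\Re\big(e^{-i\omega_jT_n}e_j(x_0)\big)\ge\tfrac12|e_j(x_0)|
\qquad\text{for all }j\in S.
\]
Take such a $T_n$ in the subinterval above. For $\delta$ small we have
$|\xi_j(T_n)|\ge a_j/2$. Therefore
$\|u_n(T_n)\|_s^2\ge c\,e^{n(s-\beta/2)}n^{-4}$ for $s>\beta/2$, with $c$
independent of $n$. If $d\ge\beta$ and $\delta$ is small, we have in
addition
\begin{equation}\label{output}
\Re w_n(T_n,x_0)\ge n,\qquad
\tfrac12\le n^2|q_n|^2\le\tfrac52\quad\text{on }[0,T_n]\times M.
\end{equation}
This proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{blow}}
The next lemma applies to \eqref{sys} with any smooth $F$, where we write
$u=(u',w)$. It also applies to the single equation
$i\dot w=Hw+\partial_{\bar w}F(x,w)$, in which case $u'$ is absent. Its
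proof is in Appendix \ref{app}.

\begin{lemma}\label{trigger}
Assume \ref{L1}. Let $u$ be a smooth solution on $[0,T]$ with
$\Re w(0,x_0)<A$ and $\Re w(T,x_0)\ge A+2$. Let $U$ be a neighbourhood of
$x_0$ and let $\epsilon>0$. Then there is
$\Phi\in C^\infty(M\times\C;\R)$, supported in
$U\times\{\Re w\ge A\}$, such that the solution $\tilde u$ with
nonlinearity $F+\Phi(x,w)$ and datum $u(0)$ blows up. Moreover
$\tilde u=u$ up to some time $t_0\le T$, and from then until the blow up
\begin{equation}\label{var}
\|\tilde u(t)-u(t_0)\|_0+\|\tilde u(t)-u(t_0)\|_{L^\infty(M\setminus U)}
+\|\tilde u'(t)-u'(t_0)\|_{L^\infty(M)}\le\epsilon .
\end{equation}
\end{lemma}

Fix $\chi\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/3,3]$. From now on
$n$ runs over large powers of $4$, so that the functions
$\chi(n^2\,\cdot)$ have disjoint supports.

By \eqref{output} we can apply Lemma \ref{trigger} to $u_n$ with
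$A=n-2>R$. Take $\epsilon$ so small that $n^2|q|^2$ stays in $(1/3,3)$
until the blow up, and call $\Phi_n$ the resulting function. Set
\[
F(x,u)=F_*(u)+\sum_n\chi(n^2|q|^2)\,\Phi_n(x,w).
\]
The sum is locally finite and vanishes for $|u|\le R$. Near the values
taken by the $n$-th solution, $F=F_*+\Phi_n$. So all these solutions
solve \eqref{sys} with this one $F$, and they blow up. \qed

\subsection{Proof of Theorem \ref{scalar}}\label{scalarproof}
Take $S,x_0,a_j$ from Lemma \ref{conc}, with $J$ so large that
$\omega_j\ge2\omega_0$ on $S$. Let $K\to\infty$ through odd integers, and
choose even $k_j=k_{j^*}$ with $k_j/K\to\omega_0n^4a_j^2$. Then
$k\cdot\omega/K\to\omega_0$, and eventually $|k|:=\sum k_j\le2K/3$. Hence
\[
\alpha:=\frac{k\cdot\omega-K\omega_0}{K-|k|}\to0 .
\]
Fix $K$ large, with $|\alpha|\le n^{-n}$. The frequencies
$\omega'_j=\omega_j+\alpha$ satisfy
\begin{equation}\label{single}
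K\omega'_0=\sum_{j\in S}k_j\omega'_j .
\end{equation}
Since the $\omega_j$ are rationally independent, every integer relation
among the $\omega'_j$, $j\ge0$, is proportional to \eqref{single}.

Let $G_n(u)=2\Im(u^{|k|}\bar u^K)$ and consider
\begin{equation}\label{plateau}
i\dot u=(H+\alpha)u+\gamma\,\partial_{\bar u}G_n(u),\qquad
u=\sum_{j\ge0}\xi_je^{-i\omega'_jt}e_j .
\end{equation}
Each monomial of $\int u^{|k|}\bar u^K$ has degree $|k|$ in $\xi$ and
degree $K\ne|k|$ in $\bar\xi$. So the only one with zero frequency is
$\xi^k\bar\xi_0^K$. Its coefficient is
$c=\frac{|k|!}{k!}\int\prod_{j\in S}|e_j|^{k_j}>0$. The averaged system
therefore has solutions $\xi^0$, supported and positive on $S\cup\{0\}$,
with
\[
\xi_0^0\dot\xi^0_0=-K\Theta,\qquad \xi^0_j\dot\xi^0_j=k_j\Theta,\qquad
\Theta=c\,(\xi^0)^k(\xi_0^0)^K .
\]
Start from $\xi^0_0=1/n$ and $\xi^0_j=\varsigma$ small. Stop at the finite
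time $t_*$ when $(\xi^0_0)^2$ has decreased by $2n^{-4}/\omega_0$. For
$K$ large and $\varsigma$ small, $a_j<\xi_j^0(t_*)<2a_j$.

Evaluate the vector field of $\xi$ along $\xi^0(\gamma t)$. Its nonzero
frequencies are bounded away from zero, because finitely many modes are
excited, $G_n$ is a polynomial and $\omega'_j\to\infty$. After an
integration by parts, the oscillating terms contribute $O(\gamma)$ in
$H^n$ on $[0,t_*/\gamma]$. The Lipschitz constant of the vector field on
bounded sets of $H^n$ is $O(\gamma)$. By Gronwall's lemma, the solution
of \eqref{plateau} with $\xi(0)=\xi^0(0)$ satisfies
$\xi(t)=\xi^0(\gamma t)+O(\gamma)$ in $H^n$ on this interval.

The $\omega'_j$, $j\in S$, are rationally independent. As in the proof of
Theorem \ref{main}, for $\varsigma$ and then $\gamma$ small we get
$\|u(0)\|_n\le2/n$ and $\Re u(T,x_0)\ge n$ at some time $T$. Moreover
$\frac12\le n^2N(u)\le2$ on $[0,T]$. We also require
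$\gamma\|G_n\|_{C^n(|u|\le n)}\le n^{-n}$. Lemma \ref{trigger} with
$A=n-2$ gives $\Phi_n$ which causes blow up and keeps $n^2N(u)$ in
$(1/3,3)$. Restoring the index $n$, set
\[
F(N,x,u)=\sum_n\chi(n^2N)\big(\alpha_n|u|^2+\gamma_nG_n(u)+\Phi_n(x,u)\big).
\]
By the bounds on $\alpha_n,\gamma_n$ and the supports of the $\Phi_n$,
this function is smooth and flat at $N=0$. For $n^2N\in(1/3,3)$ it does
not depend on $N$, and \eqref{scal} is the equation solved by the $n$-th
solution. \qed

\section{Proof of the results on the applications}
\subsection{Spectral multipliers}
\begin{proof}[Proof of Theorem \ref{mult}]
Hypothesis \ref{L1} follows from $p\ge3$ and the standard bound
$\|e_j\|_{L^\infty}^2\le C(1+\lambda_j)^{d/2}\le C(1+j)$.

For \ref{L2}, fix $r$. There are at most $Ch^{2r+1}$ triples $(n,l,l')$
with $n+|l|+|l'|=h$. For each of them, integration in one variable with
nonzero coefficient shows that the combination has modulus less than
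$ch^{-\tau}$ with probability at most $Cch^{p-\tau}$. Take
$\tau=2r+p+3$, sum over $h$, and let $c\to0$.
\end{proof}

\subsection{Rotation invariant surfaces}
\begin{proof}[Proof of Theorem \ref{rot}]
We adapt Subsection \ref{scalarproof}. The wave will concentrate at the
poles and stay small elsewhere, so that a cutoff in $|u|^2$ can replace
the cutoff in $N$.

Until Step 3 we work with rotation invariant functions. We relabel the
invariant eigenfunctions, which are real, as $e_0,e_1,\dots$. Let $P$ be
a pole and let $\ell$ be the length of a meridian. The classical Bessel
approximation for the radial equation (see \cite[Ch.~12]{Olv}) gives
\begin{equation}\label{wkb}
\sqrt{\lambda_j}=\frac\pi\ell\Big(j+\frac12\Big)+o(1),\qquad
e_j(P)^2\sim1+j,\qquad \sup_j\|e_j\|_{L^\infty(\mathcal K)}<\infty
\end{equation}
for every compact set $\mathcal K$ containing no pole. Fix a smooth
invariant function $W\ge0$, $W\not\equiv0$, supported away from the
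poles.

\textbf{Step 1: non-resonance.} By \eqref{wkb}, for almost every $V$ the
gap $g(V)=\inf_{i\ne j}|\omega_i-\omega_j|$ is positive. For
$|\alpha|<c\,g(V)$, with $c$ depending only on $W$, the operator
$H+\alpha W$ has simple eigenvalues $\omega_j^\alpha$, with real
normalized eigenfunctions $e_j^\alpha$ such that
$\langle e^\alpha_j,e_j\rangle\ge\sqrt{2/3}$. The matrix
\[
\partial\omega_j^\alpha/\partial V_i=\langle e_j^\alpha,e_i\rangle^2
\]
has row sums equal to $1$. So its finite principal submatrices are
strictly diagonally dominant, hence invertible.

Let $l,l'$ be linearly independent integer vectors supported in a finite
set $\mathcal I$, and freeze the $V_i$ with $i\notin\mathcal I$. The
equations $l\cdot\omega^\alpha=l'\cdot\omega^\alpha=0$ define a
submanifold of codimension two in the variables
$(\alpha,V_{\mathcal I})$. Its projection on $V_{\mathcal I}$ has measure
zero. Thus, for almost every $V$ and \emph{every} $|\alpha|<c\,g(V)$, all
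integer relations among the $\omega_j^\alpha$ are proportional. Fix such
a $V$.

\textbf{Step 2: concentration.} Let $n$ be large, and let
$\mathcal K\supset\operatorname{supp}W$ be a compact set containing no
pole. Take $x_0=P$ and $S=\{J,\dots,J'\}$, and define $a_j$ by \eqref{aj}
with $\Gamma(P)=\sum_Se_j(P)^2/\omega_j$. By \eqref{wkb},
$\Gamma(P)\to\infty$ as $J'\to\infty$, and then
$a_j\le Cn^{-2}j^{-3/2}$. Choosing first $J$ and then $J'$ large, we
obtain the conclusions of Lemma \ref{conc} together with
\[
\sum_{j\in S}a_j\|e_j\|_{L^\infty(\mathcal K)}\le n^{-2},\qquad
\frac{\omega_0}{\min_S\omega_j}\le\frac{\int W}{4\sup W}.
\]

Choose $K,k$ as in Subsection \ref{scalarproof}. The function
$\omega_0^\alpha-k\cdot\omega^\alpha/K$ tends to zero at $\alpha=0$ as
$K\to\infty$. Its derivative in $\alpha$ is at least $\frac12\int W$ on a
neighbourhood of zero independent of large $K$. So it has a zero
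$\alpha$ which tends to $0$ as $K\to\infty$. By Step 1, the frequencies
$\omega'_j=\omega_j^\alpha$ satisfy \eqref{single} and no independent
relation.

The averaging argument of Subsection \ref{scalarproof} now applies to the
nonlinearity $W(x)(\alpha|u|^2+\gamma G_n(u))$, in the basis
$(e_j^\alpha)$. Indeed $e_j^\alpha\to e_j$ in $C^\infty$ for
$j\in S\cup\{0\}$. In particular $e_0^\alpha>0$, so the resonant
coefficient, a positive multiple of
$\int W(e_0^\alpha)^K\prod_S(e_j^\alpha)^{k_j}$, is positive. We obtain a
solution with
\[
\|u(0)\|_n\le2/n,\qquad \Re u(T,P)>n,\qquad
\tfrac12\le n^2|u|^2\le2\ \text{ on }[0,T]\times\mathcal K,
\]
and with the same bounds on $\alpha$ and $\gamma$ as before.

\textbf{Step 3: blow up.} Choose $x_n\ne P$ close to $P$ with
$\Re u(T,x_n)\ge n$. Choose a neighbourhood $U_n$ of $x_n$ whose closure
avoids $\mathcal K$ and the poles. Lemma \ref{trigger}, with $A=n-2$,
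gives $\Phi_n$ such that the solution blows up, is bounded outside
$U_n$, and satisfies $n^2|u|^2\in(1/3,3)$ on $\mathcal K$.

We repeat this along an increasing sequence of powers of $4$. At each
stage we include in $\mathcal K$ the closures of the earlier sets $U_m$.
We also take $n-2$ larger than the supremum of the modulus of each
earlier solution outside its own $U_m$. Then no solution meets the
support of a function $\Phi_m$ other than its own. Hence all of them
solve the equation with
\[
F(x,u)=\sum_nW(x)\chi(n^2|u|^2)\big(\alpha_n|u|^2+\gamma_nG_n(u)\big)
+\sum_n\Phi_n(x,u),
\]
which is smooth and flat at $u=0$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{trigger}}\label{app}
Write $a=\Re w$. Call $t_0>0$ a \emph{record time} if
$a(t,x_0)<a(t_0,x_0)$ for $t<t_0$ and $\partial_ta(t_0,x_0)>0$. By Sard's
theorem, $a(\cdot,x_0)$ has a regular value $A_0\in(A+1,A+2)$. The first
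time $t_0$ at which it is attained is a record time.

\smallskip
\textbf{Claim.} \emph{Given a record time $t_0$ with value $A_0$, and
$\epsilon'>0$, there is a smooth real $\Phi_0(x,w)$, supported in
$U\times\{\Re w\ge A_0-1\}$, with the following properties. Its gradient
vanishes along $u$ for $t\le t_0$. The solution with nonlinearity
$F+\Phi_0$ has a record time $t_1\in(t_0,t_0+\epsilon')$ with value at
least $A_0+1$, and satisfies \eqref{var} with $\epsilon'$ on
$[t_0,t_1]$.}

\smallskip
The lemma follows by iterating the claim, with a fixed smaller
neighbourhood in place of $U$ and with $\epsilon'=2^{-m-1}\epsilon$ at
step $m$. Indeed $\Phi_m$ is supported in $\{\Re w\ge A_0+m-1\}$, so
$\Phi=\sum\Phi_m$ is locally finite. Later terms do not change the
solution on $[0,t_m]$. The times $t_m$ have a finite limit, while
$a(t_m,x_0)\to\infty$.

\smallskip
\textbf{A forced solution.} Choose $c>0$ and an open neighbourhood
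$U_0\subset U$ of $x_0$ such that, for $x\in U_0$,
\[
\partial_ta(t_0,x)\ge3c,\qquad a(t_0,x)>A_0-1,\qquad
a(t,x)\le a(t_0,x)\ \text{ for }t\le t_0 .
\]
Let $\psi\in C_c^\infty(U_0)$ satisfy $0\le\psi\le1$ and $\psi(x_0)=1$.
Since $\psi$ is real, \ref{L1} gives
\[
\|\Im H\psi\|_{L^\infty}\le
\tfrac12\sum_j|\omega_j-\omega_{j^*}|\,\|e_j\|_{L^\infty}^2\|\psi\|_{L^1}
\le C\|\psi\|_{L^1}.
\]
We take the support of $\psi$ so small that
$20\|\Im H\psi\|_{L^\infty}\le c$ and $20\|\psi\|_0\le\epsilon'/2$.

For $h>0$ small, let $\varphi(t)=20e^{-h/(t-t_0)}$ for $t>t_0$ and
$\varphi(t)=0$ otherwise. On $[t_0,t_0+h]$ we have
$\dot\varphi\ge\varphi/h$. Add the force $\dot\varphi\psi$ to the right
side of the equation for $\dot w$, and from now on let $u$ denote the
forced solution. The function $u-(0,\varphi\psi)$ solves an equation
which contains $\varphi$ but not $\dot\varphi$. Hence, for $h$ small, it
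exists up to time $t_0+h$ and equals $u(t_0)+O(h)$ in any given $H^s$.
This gives \eqref{var} with $\epsilon'$. On $[t_0,t_0+h]\times U_0$ it
also gives
\[
\partial_ta=\dot\varphi\psi+\Im\big(Hw+\partial_{\bar w}F\big)
\ge\frac{\varphi\psi}h+3c-c-C\varphi\psi-Ch\ge c .
\]
Since $\varphi(t_0+h/2)>2$, the time $t_1=t_0+h/2$ is a record time with
value at least $A_0+1$.

\smallskip
\textbf{The potential.} For $h'>0$ small, $(t,x)\mapsto(a(t,x),x)$ is a
diffeomorphism from $(t_0-h',t_0+h)\times U_0$ onto an open set. Let
$\chi_0(t)$ be a smooth cutoff which equals $1$ for $t\le t_0+2h/3$ and
$0$ for $t\ge t_0+3h/4$. For $z\in\C$ with $(\Re z,x)$ in this open set,
define $t$ by $\Re z=a(t,x)$ and put
\[
\Phi_0(x,z)=2\psi(x)\chi_0(t)\Big[\dot\varphi(t)\Im\big(z-w(t,x)\big)
+\int_{t_0}^t\dot\varphi(t')\,\Im\dot w(t',x)\,dt'\Big].
\]
Extended by zero, $\Phi_0$ is smooth. It vanishes where
$\Re z\le a(t_0,x)$. So it has the stated support, and its gradient
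vanishes along $u$ for $t\le t_0$.

At $z=w(t,x)$ with $t_0\le t\le t_1$ we have
$\partial_{\Re z}\Phi_0=0$ and
$\partial_{\Im z}\Phi_0=2\dot\varphi\psi$, that is,
$-i\partial_{\bar z}\Phi_0=\dot\varphi\psi$. Thus, up to time $t_1$, the
forced solution is the solution with nonlinearity $F+\Phi_0$. This proves
the claim. \qed

\end{document}
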